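\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\title{\sc Explicit barriers for singular elliptic problems with convection term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the solvability criteria of Dupaigne, Ghergu and R\u adulescu for the Dirichlet problems $-\Delta u\pm p(d(x))g(u)=\la f(x,u)+\mu|\nabla u|^a$. Here $d$ is the distance to the boundary, $p$ and $g$ may blow up at the origin, $f$ is sublinear and $0<a\le 2$. All barriers are given by formulas in terms of the torsion function. No auxiliary nonlinear boundary value problem and no singular comparison principle is needed. For the minus sign, one super-solution serves all exponents $a$, including $a=1$ on an arbitrary smooth bounded domain.
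\end{abstract}

\section{Introduction}

Throughout, $\Omega$ is a smooth bounded domain of $\RR^N$, $N\ge2$, and $d(x)={\rm dist}(x,\partial\Omega)$. For $\la>0$, $\mu\in\RR$ and $0<a\le2$, consider
\[
\begin{cases}
-\Delta u\pm p(d(x))g(u)=\la f(x,u)+\mu|\nabla u|^a&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}\tag*{$(P)^\pm$}
\]
The standing hypotheses are the following.
\begin{itemize}
\item The nonlinearity $g\in C^1(0,\infty)$ is positive and decreasing, with $g(0+)=+\infty$.
\item The weight $p$ is positive, nonincreasing and locally H\"older continuous on $(0,\infty)$.
\item The source $f(x,t)\ge0$ is locally H\"older continuous on $\overline\Omega\times[0,\infty)$, nondecreasing in $t$, and positive for $t>0$. It is sublinear in the sense that
\[
F(t):=\max_{x\in\overline\Omega}f(x,t)=o(t)\quad\text{as }t\to+\infty.
\]
\end{itemize}
Solutions, sub-solutions and super-solutions are always taken in the class
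\[
\EE=\{u\in C^2(\Omega)\cap C(\overline\Omega):\ u>0\text{ in }\Omega,\ u=0\text{ on }\partial\Omega\}.
\]

The main result of Dupaigne, Ghergu and R\u adulescu \cite{dgr} is a pair of criteria. Problem $(P)^+$ can be solved only if
\begin{equation}\label{cplus}
\int_0^1p(t)g(t)\,dt<+\infty,
\end{equation}
and problem $(P)^-$ only if
\begin{equation}\label{cminus}
\int_0^1tp(t)\,dt<+\infty.
\end{equation}
Conversely, under these conditions existence is governed by a threshold in $\la$ for $(P)^+$, and by the exponent $a$ and a threshold in $\mu$ for $(P)^-$. These are Theorems 2.1, 2.2, 3.1 and 3.2 of \cite{dgr}. We prove all four in full, under the same numbers. The further assumptions of \cite{dgr}, that $f(x,t)/t$ is nonincreasing and blows up at $t=0$, are not needed. We do not revisit the complements in \cite{dgr} on linear $f$ and on boundary rates for pure powers.

The existence proofs in \cite{dgr} extend a scheme used by Ghergu and R\u adulescu \cite{gre,grjmaa} for bounded weights, and we know of no shorter treatment in this generality. A solution of the singular equation $H''=\pm p\,g$, with $g$ evaluated at $H$, is composed with the first eigenfunction, in the spirit of Lazer and McKenna \cite{lm}. For $(P)^-$ this profile comes from a theorem of Agarwal and O'Regan. Its derivative has to be estimated, and each term of the equation is then checked separately in a boundary strip and in the interior. The argument also uses an existence theorem of Shi and Yao \cite{sy}, two comparison lemmas, and a nonexistence theorem of Alaa and Pierre \cite{ap}.

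None of these results is used below. Let $\tau$ be the torsion function, that is, $-\Delta\tau=1$ in $\Omega$ and $\tau=0$ on $\partial\Omega$. Our super-solution of $(P)^-$ is a multiple of the function $v$ given by
\begin{equation}\label{formula}
\int_0^{v(x)}\frac{e^s}{g(s)}\,ds=\int_0^1\min\{s,\psi(x)\}\,p(s)\,ds,
\qquad \psi=\delta\big(1-e^{-K^2\tau}\big).
\end{equation}
This formula separates the difficulties. The right-hand side accounts for $p$, the factor $1/g$ for the singular nonlinearity, and the factor $e^s$ for the convection term. Using $\psi$ rather than a multiple of $\tau$ also covers $a=1$ on every domain. That case was raised in \cite{gre}, and it is treated in \cite[Theorem 3.3]{dgr} for balls by a separate iteration. For $(P)^+$, two integrations of $pg$ give a sub-solution. In both problems the barriers are ordered by comparing them with multiples of $\tau$.

Several ingredients are classical. The substitution $\int_0^u ds/g(s)$ is familiar from the semilinear theory; see Lair and Shaker \cite{ls}. Zhang \cite{z} combines nonlinear transformations with the Poisson problem for the weight to treat equations with natural growth. The exponential (Hopf--Cole) substitution is used for such problems in \cite{zy,gre}, and our two proofs of necessity start from it, as do those of \cite{dgr}. The right-hand side of \eqref{formula} is a one-dimensional Green potential, and \eqref{cminus} is Taliaferro's condition \cite{tal}. The bound on $\mu$ is an instance of the test function method; compare \cite{ap,mp}. Our contribution is the way these devices are combined.

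We shall use some elementary facts. By Hopf's lemma, the function $\tau\in C^2(\overline\Omega)$ satisfies
\begin{equation}\label{hopf}
C^{-1}d\le\tau\le Cd\ \text{ in }\Omega,\qquad \nabla\tau\ne0\ \text{ on }\partial\Omega.
\end{equation}
Normal coordinates near $\partial\Omega$ show that $|\{d<\ep\}|\le C\ep$ and that, for $\kappa>0$ and any positive continuous function $q$ on $(0,\infty)$,
\begin{equation}\label{coarea}
\int_\Omega q(\kappa d)\,dx<+\infty\iff\int_0^1q(t)\,dt<+\infty.
\end{equation}
We write $p_0=\inf_\Omega p(d)>0$ and $\mu^+=\max\{\mu,0\}$. The supremum norm on $\Omega$ is $\|\cdot\|$, and the constant $C$ may change from line to line.

Section 2 deals with $(P)^+$ and Section 3 with $(P)^-$. In each, nonexistence comes before existence.

\section{The problem $(P)^+$}

We begin with the necessity of \eqref{cplus}.

\begin{theorem}\label{t21}
Suppose that $\int_0^1p(t)g(t)\,dt=+\infty$, and let $k>0$. Then no $u\in\EE$ satisfies
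\begin{equation}\label{iplus}
-\Delta u+p(d)g(u)\le k\,(1+|\nabla u|^2)\quad\text{in }\Omega.
\end{equation}
\end{theorem}

Functions in $\EE$ are bounded, so this covers every right-hand side $\Phi(x,u)+C|\nabla u|^2$ with $\Phi$ continuous on $\overline\Omega\times[0,\infty)$. Since $t^a\le1+t^2$, it also gives the next statement.

\begin{corollary}
If \eqref{cplus} fails, then $(P)^+$ has no solution.
\end{corollary}

\begin{proof}[Proof of the theorem]
Let $u\in\EE$ satisfy \eqref{iplus}. We show that \eqref{cplus} holds. The function $v=(e^{ku}-1)/k$ satisfies
\[
\Delta v=e^{ku}(\Delta u+k|\nabla u|^2)\ge p(d)g(u)-C_0,\qquad C_0=ke^{k\|u\|}.
\]
In particular $-\Delta v\le C_0$, and the maximum principle gives
\begin{equation}\label{linear}
u\le v\le C_0\tau.
\end{equation}
Hence $u\le\kappa d$ for some $\kappa\ge1$, and so $p(d)g(u)\ge(pg)(\kappa d)$.

Fix a smooth function $\chi:\RR\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $0<\ep<1$ put $\zeta_\ep=\chi(\tau/\ep)\in C_c^2(\Omega)$. We have $|\nabla\zeta_\ep|\le C/\ep$ and $|\Delta\zeta_\ep|\le C/\ep^2$. Both vanish outside $\{\tau\le2\ep\}$, a set of measure at most $C\ep$. Thus
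\begin{equation}\label{cut}
\int_\Omega\big(|\nabla\zeta_\ep|+\tau|\Delta\zeta_\ep|\big)\,dx\le C
\end{equation}
uniformly in $\ep$. By \eqref{linear} and \eqref{cut},
\[
\int_\Omega(pg)(\kappa d)\,\zeta_\ep\,dx\le C_0|\Omega|+\int_\Omega v\,\Delta\zeta_\ep\,dx\le C.
\]
As $\ep\to0$, Fatou's lemma and \eqref{coarea} yield \eqref{cplus}.
\end{proof}

As in \cite{dgr}, solutions will be produced by the standard method of sub- and super-solutions. That method is often stated for nonlinearities that are Lipschitz in the gradient, so we recall a proof which allows $a<1$.

\begin{lem}\label{subsuper}
If $(P)^+$ or $(P)^-$ has a sub-solution $\underline u$ and a super-solution $\overline u$ with $\underline u\le\overline u$, then it has a solution.
\end{lem}

\begin{proof}
Write the equation as $-\Delta u=G(x,u,\nabla u)$, and exhaust $\Omega$ by smooth domains $\Omega_n\Subset\Omega$. Let $T(x,\cdot)$ be the projection of $\RR$ onto $[\underline u(x),\overline u(x)]$. Let $\pi_n$ be the projection of $\RR^N$ onto $\{|\xi|\le R_n\}$, where $R_n\ge n$ bounds $|\nabla\underline u|$ and $|\nabla\overline u|$ on $\Omega_n$. The problem
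\[
-\Delta u+u=T(x,u)+G\big(x,T(x,u),\pi_n\nabla u\big)\ \text{ in }\Omega_n,\qquad u=\underline u\ \text{ on }\partial\Omega_n,
\]
has a bounded, H\"older continuous nonlinearity. Schauder's fixed point theorem in $C^1(\overline\Omega_n)$ and linear theory \cite{gt} give a solution $u_n\in C^2(\Omega_n)\cap C^1(\overline\Omega_n)$. At a positive maximum of $u_n-\overline u$ we would have $\nabla u_n=\nabla\overline u$ and
\[
0\le-\Delta(u_n-\overline u)\le\overline u-u_n<0.
\]
Hence $u_n\le\overline u$, and likewise $u_n\ge\underline u$. Therefore $-\Delta u_n=G(x,u_n,\pi_n\nabla u_n)$.

On each $\omega\Subset\Omega$ and for large $n$, it follows that $|u_n|\le A$ and $|\Delta u_n|\le A(1+|\nabla u_n|^2)$, with $A$ independent of $n$. For a $C^2$ function, these two inequalities bound the gradient on any $\omega'\Subset\omega$ in terms of $A,\omega,\omega'$ only. This is the classical interior estimate of \cite[Chapter 4, Theorem 3.1]{lu}. By interior $W^{2,r}$ and Schauder estimates, a subsequence converges in $C^2_{\rm loc}(\Omega)$ to a solution $u$ of the equation. Since $\underline u\le u\le\overline u$, we have $u\in\EE$.
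\end{proof}

The cases $\mu=-1$ and $\mu=+1$ of the next result are parts (i) and (ii) of \cite[Theorem 2.2]{dgr}.

\begin{theorem}\label{t22}
Suppose that \eqref{cplus} holds, and that $\mu\le0$ or $0<a<1$. Then there is $\la^*\in(0,\infty)$ such that $(P)^+$ is solvable for $\la>\la^*$ and is not solvable for $0<\la<\la^*$.
\end{theorem}

\begin{proof}
For fixed $\la$ we have $\la F(M\|\tau\|)+\mu^+(M\|\nabla\tau\|)^a=o(M)$ as $M\to\infty$. So $M\tau$ is a super-solution for all large $M$. Every sub-solution satisfies \eqref{iplus} for some $k$, and hence lies below a multiple of $\tau$ by \eqref{linear}. By Lemma \ref{subsuper}, \emph{problem $(P)^+$ is solvable as soon as it has a sub-solution.}

\medskip\noindent{\it Step 1: Large values of $\la$.}
Choose $0<\delta\le1$ with $\delta\tau\le d$, and $M\ge1$ with $M|\nabla\tau|^2\ge2$ near $\partial\Omega$. Set
\[
q(t)=(pg)(\delta t),\qquad h(t)=t+\int_0^t(t-s)q(s)\,ds,\qquad \underline u=Mh(\tau).
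\]
Then $h''=q$. By \eqref{cplus}, $\underline u\in\EE$ and $h'(\tau)$ is bounded, so $\nabla\underline u$ is bounded. Since $\underline u\ge\tau$, we have $p(d)g(\underline u)\le q(\tau)$. Therefore
\[
S:=-\Delta\underline u+p(d)g(\underline u)-\mu|\nabla\underline u|^a\le C+q(\tau)\big(1-M|\nabla\tau|^2\big).
\]
The right-hand side tends to $-\infty$ at $\partial\Omega$, because $q(0+)=+\infty$. Thus the continuous function $S/f(x,\underline u)$ is negative outside a compact subset of $\Omega$, and so it is bounded above. If $\la$ exceeds its supremum, $\underline u$ is a sub-solution.

\medskip\noindent{\it Step 2: Small values of $\la$.}
Let $u$ be a solution with $\la\le1$, and now put $M=\|u\|/(2\|\tau\|)$. The function $u-M\tau$ has a positive interior maximum. At that point $\nabla u=M\nabla\tau$ and $-\Delta u\ge M$, so
\[
M\le F(2M\|\tau\|)+\mu^+(M\|\nabla\tau\|)^a.
\]
The right-hand side is $o(M)$. Hence $\|u\|\le B$, with $B$ independent of $u$ and $\la$. At a maximum point of $u$, the equation now gives $p_0g(B)\le\la F(B)$. This bounds $\la$ away from zero.

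\medskip\noindent{\it Step 3: The threshold.}
Let $\la^*$ be the infimum of those $\la>0$ for which $(P)^+$ is solvable. By Steps 1 and 2, $0<\la^*<\infty$. A solution for one value of $\la$ is a sub-solution for all larger values, so $(P)^+$ is solvable for every $\la>\la^*$.
\end{proof}

\section{The problem $(P)^-$}

\subsection{A necessary condition}

\begin{theorem}\label{t31}
Suppose that $\int_0^1tp(t)\,dt=+\infty$, and let $k>0$. Then no $u\in\EE$ satisfies
\begin{equation}\label{iminus}
-\Delta u+k\,(1+|\nabla u|^2)\ge p(d)g(u)\quad\text{in }\Omega.
\end{equation}
\end{theorem}

A solution of $(P)^-$ satisfies \eqref{iminus} with $k=1+|\mu|$, which gives the following.

\begin{corollary}
If \eqref{cminus} fails, then $(P)^-$ has no solution.
\end{corollary}

\begin{proof}[Proof of the theorem]
Let $u\in\EE$ satisfy \eqref{iminus}. The bounded function $v=(1-e^{-ku})/k$ satisfies
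\[
-\Delta v=e^{-ku}(-\Delta u+k|\nabla u|^2)\ge c\,p(d)-k,\qquad c=e^{-k\|u\|}g(\|u\|)>0.
\]
By \eqref{cut}, the functions $\Delta(\tau\zeta_\ep)=-\zeta_\ep+2\nabla\tau\cdot\nabla\zeta_\ep+\tau\Delta\zeta_\ep$ are bounded in $L^1(\Omega)$. Hence
\[
c\int_\Omega p(d)\,\tau\zeta_\ep\,dx\le k\int_\Omega\tau\,dx-\int_\Omega v\,\Delta(\tau\zeta_\ep)\,dx\le C.
\]
Fatou's lemma, \eqref{hopf} and \eqref{coarea} give \eqref{cminus}, a contradiction.
\end{proof}

\subsection{Existence for $(P)^-$ with sublinear $f$}

The next theorem contains Theorems 3.2 and 3.3 of \cite{dgr}.

\begin{theorem}\label{t32}
Suppose that \eqref{cminus} holds, and let $\la>0$.
\begin{enumerate}
\item[{\rm(i)}] For $0<a\le1$, problem $(P)^-$ is solvable for every $\mu\in\RR$.
\item[{\rm(ii)}] For $1<a\le2$, there is $\mu^*\in(0,\infty)$ such that $(P)^-$ is solvable for $\mu<\mu^*$ and is not solvable for $\mu>\mu^*$.
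\end{enumerate}
\end{theorem}

The proof rests on the barrier \eqref{formula}.

\begin{lem}\label{barrier}
Suppose that \eqref{cminus} holds. For each $K\ge1$ there are $v\in\EE$ and $c>0$ such that
\begin{equation}\label{bar}
-\Delta v-K|\nabla v|\ge c\,\big(p(d)g(v)+1+|\nabla v|^2\big)\quad\text{in }\Omega.
\end{equation}
\end{lem}

\begin{proof}
Put $Lz=-\Delta z-K|\nabla z|$. We apply three times the chain rule
\[
L\,h(z)=h'(z)\,Lz-h''(z)|\nabla z|^2,\qquad\text{valid when }h'\ge0.
\]

First let $\psi=\delta(1-e^{-K^2\tau})$, with $\delta\in(0,1)$ so small that $\psi\le d$. Then $0<\psi<1$ in $\Omega$, $\nabla\psi\neq0$ on $\partial\Omega$, and
\[
L\psi=\delta K^2e^{-K^2\tau}\big(1-K|\nabla\tau|+K^2|\nabla\tau|^2\big)>0.
\]

Next let $w=h(\psi)$, where $h(t)=\int_0^1\min\{s,t\}\,p(s)\,ds$. By \eqref{cminus} and dominated convergence, $h$ is finite and $h(0+)=0$. On $(0,1)$ we have $h'(t)=\int_t^1p(s)\,ds>0$ and $h''=-p$. So $w\in\EE$ and
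\[
Lw=h'(\psi)L\psi+p(\psi)|\nabla\psi|^2>p(d)|\nabla\psi|^2.
\]
The continuous function $Lw/p(d)$ is thus positive in $\Omega$ and bounded away from zero near $\partial\Omega$. Hence $Lw\ge c_1p(d)$ in $\Omega$ for some $c_1>0$.

Finally let $\Gamma(t)=\int_0^te^s/g(s)\,ds$. Since $g$ is decreasing, $\Gamma$ is a homeomorphism of $[0,\infty)$ with $\Gamma''\ge\Gamma'>0$ on $(0,\infty)$. Then $v=\Gamma^{-1}(w)$ belongs to $\EE$, and $Lw\le\Gamma'(v)(Lv-|\nabla v|^2)$. Consequently
\[
Lv\ge c_1e^{-\|v\|}\,p(d)g(v)+|\nabla v|^2.
\]
This implies \eqref{bar}, because $p(d)g(v)\ge p_0g(\|v\|)>0$.
\end{proof}

\begin{proof}[Proof of the theorem]
By monotonicity, for all $x\in\Omega$ and $t>0$,
\[
p(d(x))g(t)+\la f(x,t)\ge m:=\min\Big\{p_0g(1),\ \la\min_{\overline\Omega}f(\cdot,1)\Big\}>0.
\]

\noindent{\it Step 1: A super-solution for some $\mu_0\ge0$ gives solutions for all $\mu\le\mu_0$.}
Such a function $\overline u$ is also a super-solution for $\mu$. It satisfies $-\Delta\overline u\ge m$, so $\overline u\ge m\tau$. Take $\ep>0$ with $\ep+|\mu|(\ep\|\nabla\tau\|)^a\le m$. Then $\ep\tau$ is a sub-solution and $\ep\tau\le m\tau\le\overline u$, so Lemma \ref{subsuper} applies.

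\medskip\noindent{\it Step 2: The super-solution.}
Given $K\ge1$, take $v$ and $c$ from Lemma \ref{barrier}. Since $F(t)=o(t)$, there is $M\ge1$ with
\[
cM\ge K+\la F(M\|v\|).
\]
Put $\overline u=Mv$ and multiply \eqref{bar} by $M$. As $cM\ge1$ and $g(v)\ge g(\overline u)$, we obtain
\[
-\Delta\overline u\ge p(d)g(\overline u)+\la f(x,\overline u)+K\big(1+|\nabla\overline u|\big)+\frac cM|\nabla\overline u|^2.
\]
If $a\le1$, then $t^a\le1+t$, so $\overline u$ is a super-solution for $\mu_0=K$. Since $K$ is arbitrary, Step 1 proves (i). If $1<a\le2$, then $t^a\le1+t^2$, so $\overline u$ is a super-solution for $\mu_0=\min\{K,c/M\}>0$.

\medskip\noindent{\it Step 3: The threshold for $a>1$.}
Put $b=a/(a-1)$ and fix a nonzero $\eta\in C_c^\infty(\Omega)$ with $\eta\ge0$. Let $u$ be a solution with $\mu>0$. Multiply $-\Delta u\ge m+\mu|\nabla u|^a$ by $\eta^b$ and integrate. Since $(b-1)a=b$, Young's inequality gives
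\begin{align*}
m\int_\Omega\eta^b+\mu\int_\Omega\eta^b|\nabla u|^a
&\le b\int_\Omega\eta^{b-1}|\nabla u|\,|\nabla\eta|\\
&\le\mu\int_\Omega\eta^b|\nabla u|^a+C_a\,\mu^{-1/(a-1)}\int_\Omega|\nabla\eta|^b.
\end{align*}
Hence $m^{a-1}\mu$ is bounded by a constant depending only on $a$ and $\eta$.

The supremum $\mu^*$ of those $\mu$ for which $(P)^-$ is solvable is therefore finite, and it is positive by Steps 1 and 2. If $\mu<\mu^*$, there is a solution for some $\mu_0>\max\{\mu,0\}$, and Step 1 gives a solution for $\mu$. This proves (ii).
\end{proof}

\end{document}
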